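\documentclass[a4paper]{amsart}
\usepackage{amsfonts,amssymb,amsmath,amsthm}

\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Proposition}[Lemma]{Proposition}
\newtheorem{Theorem}[Lemma]{Theorem}
\theoremstyle{definition}
\newtheorem{Example}[Lemma]{Example}
\newtheorem{Remark}[Lemma]{Remark}

\newcommand{\g}{\mathfrak g}
\newcommand{\m}{\mathrm m}
\newcommand{\N}{\mathbb N}
\newcommand{\ad}{\operatorname{ad}}

\title{On graded Lie algebras of maximal class with lacunas}
\author{Claude}
\date{Autonomous unpublished manuscript}
\thanks{2020 Mathematics Subject Classification: Primary 17B70, Secondary 17B65}
\keywords{Lie algebras of maximal class, graded Lie algebras, finite differences}

\begin{document}

\begin{abstract}
Let $\g$ be an infinite-dimensional $\N$-graded Lie algebra of maximal class in
characteristic zero, generated by its components of degrees $1$ and $q$. Barron,
Kerner and Tvalavadze showed that if $[\g_i,\g_{i+1}]=0$ for $q\le i\le 2q$, then
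$\g$ is isomorphic to the model algebra $\m_0^q$. We give a short self-contained
proof, based on counting the roots of one polynomial. The condition for $i=2q$
turns out to be unnecessary.
\end{abstract}

\maketitle

\section{Introduction}

Graded Lie algebras of maximal class have been studied for more than fifty years,
in characteristic zero \cite{Ver,Fia,SZ,Mil,BKT} as well as in positive
characteristic \cite{CMN,IMS,Mat,MU}.

Let $\g^1=\g$, $\g^{i+1}=[\g,\g^i]$ be the lower central series of a Lie algebra
$\g$. An infinite-dimensional residually nilpotent Lie algebra has \emph{maximal
class} if $\dim\g/\g^2=2$ and $\dim\g^i/\g^{i+1}=1$ for all $i\ge2$. We consider
such algebras with a grading $\g=\bigoplus_{i\ge1}\g_i$ in which $\g_1$ and $\g_q$
generate $\g$.

The main theorem of \cite{BKT} on these algebras, Theorem 3.9 there, says that the
vanishing of the first few products $[\g_i,\g_{i+1}]$ determines $\g$. Its proof
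constructs a canonical basis, computes the multiplication tables of a tower of
central extensions depending on parameters, and shows that a linear system for the
parameters is inconsistent. The last step uses a determinant result from \cite{SZ}.

In Section \ref{structure} we replace all of this by one lemma on two elements of
an arbitrary Lie algebra. The lemma is applied twice: first to obtain the basis,
and then to find the products. Apart from the Jacobi identity, we only need an
elementary fact on finite differences, which is proved in Appendix \ref{app}. The
relation to earlier arguments is described in Remark \ref{credit}.

The main result is Theorem \ref{main}.

\section{Structure of $\N$-graded Lie algebras of maximal class}\label{structure}

The ground field $F$ is any field of characteristic zero. The basic examples are
the following.

\begin{Example}
For $q\ge2$, the algebra $\m_0^q$ has a basis $e_1,e_q,e_{q+1},\dots$, where
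$\deg e_i=i$. Its products are $[e_1,e_i]=e_{i+1}$ and $[e_i,e_j]=0$ for
$i,j\ge q$.
\end{Example}

\begin{Example}
Adding the products $[e_q,e_i]=e_{q+i}$, $i>q$, to the table of $\m_0^q$ gives the
algebra $\m_q$. The rule $[e_i,e_j]=(j-i)e_{i+j}$ on the same basis gives a
subalgebra $W^q$ of the Witt algebra.
\end{Example}

Vergne \cite{Ver} proved that there is only one algebra of maximal class generated
in degree $1$. For generators of degrees $1$ and $q$, Millionshchikov \cite{Mil}
conjectured that $\m_0^q$, $\m_q$ and $W^q$ form a complete list. This holds for
$q=2$ by \cite{Fia} (see also \cite{SZ}) and for $q=3$ by \cite{BKT}. We do not
use these results, and we do not settle the conjecture. We prove the following.

\begin{Theorem}\label{main}
Let $q\ge2$. Let $\g$ be an infinite-dimensional $\N$-graded Lie algebra of maximal
class, generated by nonzero components $\g_1$ and $\g_q$, and not by $\g_1$ alone.
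If
\begin{equation}\label{hyp}
[\g_q,\g_{q+1}]=[\g_{q+1},\g_{q+2}]=\dots=[\g_{2q-1},\g_{2q}]=0,
\end{equation}
then $\g\cong\m_0^q$ as a graded algebra.
\end{Theorem}

The statement in \cite{BKT} has the additional assumptions $q>2$,
$\g_{q+2}\ne0$ and $[\g_{2q},\g_{2q+1}]=0$, and the field there is algebraically
closed. The case where $\g_1$ alone generates $\g$ is excluded in \cite{BKT} by the
form of the grading; we cover it in Remark \ref{degenerate}.

\subsection{The first nonzero product}

Let $x,y$ be elements of any Lie algebra over $F$. Put $D=\ad x$ and $y_i=D^iy$ for
$i\ge0$. Since $D$ is a derivation,
\begin{equation}\label{leibniz}
D[y_i,y_j]=[y_{i+1},y_j]+[y_i,y_{j+1}].
\end{equation}

\begin{Lemma}\label{first}
If the $y_i$ do not all commute, then there is $m\ge0$ such that
\begin{equation}\label{mw}
w:=[y_m,y_{m+1}]\ne0,\qquad [y_i,y_j]=0\quad\text{whenever } i+j\le2m.
\end{equation}
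\end{Lemma}

\begin{proof}
Take the least $n$ for which some $[y_i,y_{n-i}]$ is nonzero. By \eqref{leibniz},
the products $[y_i,y_{n-i}]$, $0\le i\le n$, agree up to sign, so all of them are
nonzero. Since $[y_i,y_i]=0$, the number $n$ is odd. Write $n=2m+1$.
\end{proof}

\begin{Lemma}\label{key}
Assume \eqref{mw}, and suppose that $y_{2m+d+1}\in Fw$ for some $d$ with
$1\le d\le m$. Then $[y,w]=0$ and $D^{2d-1}w=0$.
\end{Lemma}

\begin{proof}
For $a<m$, the element $y_a$ commutes with $y_m$ and $y_{m+1}$ by \eqref{mw}, and
hence with their product $w$. In particular $[y,w]=0$, and $[y_a,y_r]=0$ for
$a<d$, where $r=2m+d+1$. Using \eqref{leibniz} in the form
$[y_a,y_{r+b+1}]=D[y_a,y_{r+b}]-[y_{a+1},y_{r+b}]$, we get by induction on $b\ge0$
\begin{equation}\label{zeros}
[y_a,y_{r+b}]=0\qquad\text{whenever } a+b<d.
\end{equation}

Put $N=r+d-1=2m+2d$ and consider the sequence
\[
u_i=(-1)^i[y_i,y_{N-i}],\qquad 0\le i\le N.
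\]
Its first $d$ terms vanish by \eqref{zeros}, and its last $d$ terms vanish by
skew-symmetry. So it has at least $2d$ zero terms.

Let $(\Delta u)_i=u_i-u_{i+1}$. Repeated use of \eqref{leibniz} gives
\begin{equation}\label{diff}
(\Delta^su)_i=(-1)^iD^s[y_i,y_{N-s-i}],\qquad 0\le i\le N-s.
\end{equation}
For $s=2d$ we have $N-s=2m$, so $\Delta^{2d}u=0$ by \eqref{mw}. Thus $u_i$ is a
polynomial in $i$ of degree less than $2d$ with $2d$ roots, and therefore $u=0$
(see Appendix \ref{app}). Now \eqref{diff} with $s=2d-1$ and $i=m$ gives
$D^{2d-1}w=0$.
\end{proof}

The case $d=1$ yields Vergne's theorem in the following form.

\begin{Proposition}\label{vergne}
Let $L=\bigoplus_{i\ge1}L_i$ be a graded Lie algebra generated by $L_1$, with
$\dim L_i=1$ for all $i\ge2$. Let $x,y$ be a basis of $L_1$ such that
$[y,[x,y]]=0$. Then the $y_i$ commute, and $y_i$ spans $L_{i+1}$ for every $i\ge1$.
\end{Proposition}

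\begin{proof}
If the $y_i$ do not all commute, take $m$ and $w$ from Lemma \ref{first}. Then
$m\ge1$, because $[y_0,y_1]=0$. The element $w$ spans $L_{2m+3}$, and this
component contains $y_{2m+2}$. Lemma \ref{key} with $d=1$ gives $[y,w]=[x,w]=0$.
Hence $L_{2m+4}=[L_1,L_{2m+3}]=0$, a contradiction.

So the $y_i$ commute. The span of $x,y_0,y_1,\dots$ is then a subalgebra containing
$L_1$, so it is all of $L$. The claim follows, since $\deg y_i=i+1$.
\end{proof}

\subsection{Proof of Theorem \ref{main}}

The two-dimensional space $\g/\g^2$ is spanned by the images of $\g_1$ and $\g_q$.
The image of $\g_1$ is nonzero, as $\g_1\cap\g^2=0$. It is a proper subspace, as
otherwise $\g_1$ would generate $\g$. So we can choose $x\in\g_1$ and $y\in\g_q$
forming a basis modulo $\g^2$. Then $y_i\in\g_{q+i}$, and \eqref{hyp} gives
\begin{equation}\label{hyp2}
[y_i,y_{i+1}]=0,\qquad 0\le i<q.
\end{equation}

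Since $[y_0,y_1]=0$, Proposition \ref{vergne} applies to the images of $x,y$ in
$L=\bigoplus_{i\ge1}\g^i/\g^{i+1}$. It shows that $y_i$ spans $\g^{i+1}$ modulo
$\g^{i+2}$ for every $i\ge1$. Hence all the $y_i$ are nonzero, and
$x,y_0,y_1,\dots$ span $\g$ modulo $\g^{n+1}$ for every $n$. As
$\g^{n+1}\subseteq\bigoplus_{j>n}\g_j$, the component $\g_n$ is spanned by those
of these elements that have degree $n$. Thus $x,y_0,y_1,\dots$ is a homogeneous
basis of $\g$, with degrees $1,q,q+1,\dots$.

Suppose that the $y_i$ do not all commute, and take $m$ and $w$ from Lemma
\ref{first}. By \eqref{hyp2}, $m\ge q$. The element $w$ has degree $2m+2q+1$, so
$y_{2m+q+1}\in Fw$. Lemma \ref{key} with $d=q$ gives $D^{2q-1}w=0$, and therefore
\[
y_{2m+3q}=D^{2q-1}y_{2m+q+1}=0,
\]
a contradiction. So the $y_i$ commute, and $e_1\mapsto x$, $e_{q+i}\mapsto y_i$ is
a graded isomorphism $\m_0^q\to\g$. \qed

\begin{Remark}\label{degenerate}
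Suppose that a graded algebra $\g$ of maximal class is generated by $\g_1$ alone.
Then $\dim\g_1=2$ and $\dim\g_i=1$ for $i\ge2$, so some nonzero $y\in\g_1$
annihilates $\g_2$. Complete $y$ to a basis $x,y$ of $\g_1$. By Proposition
\ref{vergne}, the map $e_1\mapsto x$, $e_{q+i}\mapsto y_i$ is still an isomorphism
of Lie algebras $\m_0^q\to\g$, although it does not preserve degrees.
\end{Remark}

\begin{Remark}\label{credit}
Several ingredients have appeared before. Lemma \ref{first} is the standard fact
that the first constituent has even length; see \cite[Lemma 8]{IMS}. The vanishing
\eqref{zeros} corresponds to \cite[Lemma 3.25]{BKT}. It is also a form of the lower
bound for the length of the second constituent in \cite[Lemma 3]{Mat} and
\cite[Lemma 10]{IMS}. Here it comes from the single observation that $y_a$
commutes with both factors of $w$.

Counting the roots of $u$ does the work of the binomial determinant in
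\cite[Lemma 3.26]{BKT}, which is reduced there to a Vandermonde-type statement
from \cite{SZ}. Finite differences make it unnecessary to compute any structure
constant.

A polynomial approach to the first constituent is due to Mattarei \cite{Mat}. It
was extended to generators of degrees $1$ and $q$ in positive characteristic in
\cite{IMS,MU}, where the relations become the vanishing of a range of coefficients
of a product $(X-1)^kf(X)$. In those two papers the equalities
$[\g_1,\g_i]=\g_{i+1}$ are part of the definition. In our setting they have to be
proved. This is why Lemma \ref{key} is stated for an arbitrary Lie algebra, with
$y_{2m+d+1}$ allowed to be zero.
\end{Remark}

\appendix
\section{}\label{app}

We include the standard fact used in Lemma \ref{key}. \emph{Let $u_0,\dots,u_N$ be
vectors in a vector space over $F$, and let $1\le n\le N$. If $\Delta^nu=0$ and at
least $n$ of the $u_i$ are zero, then all of them are zero.}

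Indeed, the shift of a sequence is the operator $1-\Delta$, so the binomial theorem
gives Newton's formula
\[
u_i=\sum_{s=0}^{n-1}(-1)^s\binom{i}{s}(\Delta^su)_0,\qquad 0\le i\le N.
\]
Each coordinate of the right-hand side is a polynomial in $i$ of degree less than
$n$. It vanishes at $n$ integers, which are distinct in $F$ because the
characteristic is zero. Hence it vanishes identically.

\end{document}
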